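# Firing squads on grid paths, grid regions and general networks have no minimal-time solutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the firing squad synchronization problem has no minimal-time solution for paths or connected regions in $\mathbb Z^2$ or $\mathbb Z^3$, for undirected networks, or for directed networks. These statements were previously known only under unproved complexity assumptions, such as $\mathrm P\ne\mathrm{NP}$. Our bounds are quantitative. In the grid, every $q$-state solution is late by $\Omega(n/\log q)$ steps on infinitely many paths, where $n$ is the length of the path. On networks, every solution is too slow by a factor $9/7-o(1)$ on infinitely many instances, whatever its number of states.

## 1. Introduction

### 1.1 The problem

A *configuration* is a finite, strongly connected directed graph with a distinguished node $g$, the *general*. Each arc, or *wire*, leads from a numbered output port to a numbered input port. The number of ports is fixed, and each port carries at most one wire. The *radius* of a configuration $C$ is $\operatorname{rad}(C)=\max_v\operatorname{dist}(g,v)$.

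Every node is a copy of one finite automaton $A$, whose states include distinct states $\mathsf Q$, $\mathsf G$ and $\mathsf F$. The symbol sent on a port depends on the state and the port. The next state of a node depends on its state and on the symbols it receives; an unconnected input receives a special symbol. A node in the *quiescent* state $\mathsf Q$ stays quiescent as long as all its in-neighbours are quiescent. At time $0$ the general is in state $\mathsf G$ and all other nodes are quiescent.

The automaton $A$ is a *solution* for a class $\Gamma$ if, in every $C\in\Gamma$, all nodes enter $\mathsf F$ for the first time simultaneously. This time is denoted $\operatorname{ft}(C,A)$, and it is at least $\operatorname{rad}(C)$. Put
$$\operatorname{mft}_\Gamma(C)=\min\{\operatorname{ft}(C,A): A\text{ is a solution for }\Gamma\}.$$
A solution is *minimal-time* if $\operatorname{ft}(C,A)=\operatorname{mft}_\Gamma(C)$ for every $C\in\Gamma$.

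We consider the following classes.

- **DN** consists of all configurations.
- **UN** consists of the undirected ones. Here wires come in opposite pairs, and a pair uses equally numbered input and output ports at each end.
- **$k$REG** consists of the finite connected induced subgraphs of the grid $\mathbb Z^k$, with the general anywhere. The ports are the $2k$ directions, and nodes send their states.
- **g-$k$PATH** consists of the regions that are paths.
- **$k$PATH** consists of the paths with the general at an end.

Thus a *path* always means an induced path: it neither crosses nor touches itself. Its length $|P|$ is its number of edges. An *extension* of $P$ is a path that has $P$ as an initial segment. In our constructions the general is the first cell of the path.

All these classes have solutions [9]. For undirected configurations, Nishitani and Honda [14] gave a solution with firing time at most $3\operatorname{rad}(C)+O(1)$.

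### 1.2 Previous results

Straight lines, rings and rectangles have minimal-time solutions. For the classes above, the best known results were conditional.

| Classes | No minimal-time solution exists, provided that | Source |
|---|---|---|
| 2PATH, g-2PATH, 2REG | the two-dimensional path extension problem, a problem in NP, is not in P | Kobayashi 2001 [10] |
| 3PATH, g-3PATH, 3REG | $\mathrm P\ne\mathrm{NP}$ | Goldstein and Kobayashi 2005 [5] |
| UN | the diameter $D$ of a graph with $e$ edges cannot be computed in time $\tilde O(eD^4)$ | Goldstein and Kobayashi 2012 [6] |
| DN | the diameter $D$ of a digraph with $n$ nodes and $e$ arcs cannot be computed in time $\tilde O(eD+nD^2)$ | [6] |

Kobayashi [11, 12] surveys these results and poses the problem of finding unconditional proofs.

Unconditional results were known for special families, such as L-shaped paths and rectangular walls with a prescribed ratio of side lengths [15, 12]. They do not transfer to larger classes, because $\operatorname{mft}_\Gamma$ depends on $\Gamma$. For example, the class of all L-shaped paths does have a minimal-time solution.

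### 1.3 New results

We settle all eight cases unconditionally. Logarithms are to base $2$.

**Theorem 1.** *Let $k\in\{2,3\}$, let $k\mathrm{PATH}\subseteq\Gamma\subseteq k\mathrm{REG}$, and put $K=13000$. For every $q$-state solution $A$ for $\Gamma$ and every integer $m\ge6$, there is a path $C\in k\mathrm{PATH}$ with $m\le|C|\le Km$ and*
$$\operatorname{ft}(C,A)\ \ge\ \operatorname{mft}_\Gamma(C)+\frac{m}{K\log q}-4 .$$
*In particular, none of 2PATH, g-2PATH, 2REG, 3PATH, g-3PATH and 3REG has a minimal-time solution.*

The delay of any fixed solution is therefore linear in the length, in the worst case. This order is best possible, by [14]. The theorem also shows that a solution that is optimal on all paths of length at most $n$ needs $2^{\Omega(n)}$ states.

**Theorem 2.** *Let $\Gamma$ be UN with at least three ports, or DN with at least two input and two output ports. For every solution $A$ for $\Gamma$ and every $\varepsilon>0$, there are infinitely many $C\in\Gamma$ with*
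$$\operatorname{ft}(C,A)\ge(9/7-\varepsilon)\operatorname{mft}_\Gamma(C).$$
*In particular, neither class has a minimal-time solution. This remains true if nodes can sense which of their output ports are connected.*

Without that ability, the gap for directed networks is exponential.

**Theorem 3.** *Consider DN with at least two input and two output ports, where nodes cannot sense which output ports are connected. For every $q$-state solution $A$ there are networks $C$ with arbitrarily large numbers $N$ of nodes such that*
$$\operatorname{mft}_{\rm DN}(C)=O(\log N)\qquad\text{and}\qquad\operatorname{ft}(C,A)=\Omega\big(\sqrt{N/\log q}\big).$$

### 1.4 Method and credit

Our starting point is the pumping argument of Giam [4, Lemmas 3.3 and 5.2], developed there for the straight line. The cells within a fixed distance behind the wake-up front evolve as a finite automaton of their own. If this band cannot distinguish two lines, and the far end of one fires soon enough after the front arrives, then the far end of the other fires too. Related automata-theoretic arguments appear in [15, 12], and counting arguments of this kind go back to Cole [2] and Hennie [7].

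On a bent path, the band reads the shape of the path. We build paths that trap themselves in a bottle, so that the optimal firing time comes just after the front reaches the far end. Whether the bottle leaks depends on one of $m$ bits that the front has already passed. A narrow band cannot remember all these bits.

For networks, a small cut takes the place of the band. The gadget for Theorem 2 adapts ideas from lower bounds for distributed diameter computation [3, 1]. The gadget for Theorem 3 is inspired by Kuhn and Oshman [13]. Self-trapping paths, and the arguments behind the two lemmas of Section 2, come from the work of Kobayashi and Goldstein [8, 10, 5, 6]. We prove the versions that we need.

## 2. Two bounds on firing times

**Lemma 4 (lower bound).** *Let $C$ and $C^*$ be configurations that share a set $H$ of nodes, containing their general $g$ and a node $u\ne g$. Suppose that:*

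- *every node of $H\setminus\{u\}$ has the same wires in both configurations, and their other ends lie in $H$;*
- *$\operatorname{dist}(g,u)=\rho$ in both configurations.*

*Let $w\in H$ and $T=\rho+\operatorname{dist}_C(u,w)$. If $\operatorname{rad}(C^*)\ge T$ and $A$ synchronizes both configurations, then $\operatorname{ft}(C,A)\ge T$.*

*Proof.* We show by induction on $t$ that each $v\in H$ has the same state in $C$ and $C^*$ at all times $t<\rho+\operatorname{dist}_C(u,v)$. This is clear for $t=0$. The node $u$ is quiescent in both configurations before time $\rho$. If $v\ne u$, every in-neighbour $v'$ of $v$ lies in $H$ and satisfies $\operatorname{dist}_C(u,v')\ge\operatorname{dist}_C(u,v)-1$. So the induction hypothesis applies to $v$ and its in-neighbours at time $t-1$.

If $w$ fired in $C$ before time $T$, it would therefore fire in $C^*$ before time $T\le\operatorname{rad}(C^*)$. This is impossible. ∎

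We use two special cases.

**(L1)** If a path $P$ of length $a\ge1$ has arbitrarily long extensions, then every solution for $k$PATH needs time at least $2a$ on every extension of $P$. To see this, take $H=P$, let $u$ be its last cell, and let $w=g$.

**(L2)** In UN or DN, suppose that a node $u\ne g$ of $C$ has a free input port and a free output port. Then every solution needs time at least $\operatorname{dist}(g,u)+\operatorname{dist}(u,w)$ on $C$, for every node $w$. To see this, obtain $C^*$ by attaching a long two-way line to $u$.

**Lemma 5 (upper bounds).**

(a) *Let $k\mathrm{PATH}\subseteq\Gamma\subseteq k\mathrm{REG}$. Let $P$ be a path of length $a\ge1$ all of whose extensions have length at most $2a$. Then $\operatorname{mft}_\Gamma(C)\le2a+1$ for every extension $C$ of $P$.*

(b) *In UN and in DN, $\operatorname{mft}(C)\le\operatorname{rad}(C)+\operatorname{diam}(C)+1$.*

*Proof.* Let $T$ be the claimed bound. It suffices to construct an automaton that fires $C$ at time $T$, and that on every other configuration either fires all nodes at time $T$ or never fires any node. We then run it in parallel with an arbitrary solution and fire as soon as either component does.

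The automaton may depend on $P$ or $C$. In particular, every awakened node can keep the current time, capped at $T+1$, by taking it over from a neighbour that wakes it.

(a) Write $P=p_0\dots p_a$, with the general at $p_0$. A token follows the directions of $P$. At time $i+1$, for $0\le i<a$, it checks that $p_i$ has exactly the neighbours that it has in $P$. If all checks succeed, a flag is broadcast from $p_{a-1}$ at time $a$. A node fires at time $2a+1$ if it holds the flag.

If a check fails, no node fires. Suppose that all checks succeed. The flag reaches $p_0,\dots,p_{a-1}$ by time $2a-1$. Let $v$ be any other node. A shortest route from $g$ to $v$ is an induced path that begins with $P$, so its length is at most $2a$. The flag reaches $v$ at time $\operatorname{dist}(g,v)+1\le2a+1$. Hence all nodes fire.

(b) Fix a breadth-first out-tree of $C$, and use the nodes of $C$ as names. The general bears the name $g$. A named node sends its name and the port number on each output port. A nameless node takes the name $v$ when it receives the name and port number belonging to the tree wire into $v$; ties are broken by a fixed rule. Since a port carries at most one wire, induction on the depth shows that, in any configuration, each name is borne by at most one node.

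A node named $v$ broadcasts a certificate for $v$ once it sees that its connected input ports, and the names and port numbers arriving on them, are exactly as in $C$. A node fires at time $T$ if it holds the certificates for all names.

In $C$, all certificates are issued by time $\operatorname{rad}(C)+1$ and are known everywhere by time $T$. Conversely, suppose that all certificates are issued in some configuration. Then its named nodes form a copy of $C$ that no further wire enters. By strong connectivity, the configuration is $C$. ∎

## 3. The band behind the front

In Sections 3–5 we fix $k\in\{2,3\}$, an integer $m\ge6$, and a $q$-state solution $A$ for $\Gamma$. Coordinates are $(X,Y)$ or $(X,Y,Z)$. We identify $\mathbb Z^2$ with the *layer* $Z=0$ of $\mathbb Z^3$. An arrow between two cells denotes the straight segment joining them.

Put $c_j=8(m+j)$ for $1\le j\le m$. For $x\in\{0,1\}^m$, the *stem* $U_x$ is the path $(16m+2,0)\to(0,0)$ with the following changes. For each $j$ with $x_j=1$, the cell $(c_j,0)$ is replaced by the *bump*
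$$(c_j+1,1),\quad(c_j,1),\quad(c_j-1,1).$$
The length of the stem is $\ell_x=16m+2+2\sum_jx_j$. Its last $8m$ steps are straight.

Let $0\le d\le m$. The *signature* $\sigma_d(x)$ consists of the number $\ell_x$ and the states of the cells $(1,0),\dots,(d+1,0)$ at time $\ell_x-1$, when $A$ runs on an extension of $U_x$. It does not depend on the extension, because $(0,0)$ and all later cells are quiescent up to that time. There are at most $(m+1)q^{d+1}$ signatures.

**Lemma 6 (band lemma).** *Suppose that $\sigma_d(x)=\sigma_d(x')$. Let $V$ be a sequence of cells such that $C=U_xV$ and $C'=U_{x'}V$ are both paths, and let $n$ be their common length. If $\operatorname{ft}(C,A)\le n+d$, then $\operatorname{ft}(C',A)\le\operatorname{ft}(C,A)$.*

*Proof.* Number the nodes of each path $0,\dots,n$, and put $\ell=\ell_x=\ell_{x'}$. We claim that at every time $t\ge\ell-1$, each node with index $i\ge t-d$ has the same state in both paths.

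For $t=\ell-1$ these nodes are the cells recorded in the signature and the quiescent nodes after them, so the claim holds. Let $t\ge\ell$ and $i\ge t-d$. Then node $i$ lies on the straight end of the stem or on $V$, so its neighbours lie in the same directions in both paths. The node and its neighbours have indices at least $(t-1)-d$. By induction their states agree at time $t-1$, and the claim follows.

Now take $t=\operatorname{ft}(C,A)$, so that $n\le t\le n+d$. By the claim, node $n$ of $C'$ is in state $\mathsf F$ at time $t$. ∎

## 4. A bottle plugged by one bit

Fix $j\in\{1,\dots,m\}$ and write $c=c_j$. Then $c$ is a multiple of $8$ and $8m+8\le c\le16m$. We continue the stem by three pieces, none of which depends on $x$.

**The link** leads from $(0,0)$ to $(0,2)$. It depends on an integer $p\ge1$, which will be used to adjust the length.

For $k=2$ the link is
$$(0,0)\to(-p,0)\to(-p,2)\to(0,2),$$
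of length $2p+2$.

For $k=3$ the link also builds the floor, the ceiling and the side walls of a box. It uses two planar paths.

- The serpentine $S$ leads from $(0,0)$ to $(c,20)$. It consists of the columns $\{X\}\times[0,20]$ for $X=0,2,\dots,c$, joined by the cells $(1,20),(3,0),(5,20),\dots,(c-1,0)$. Its length is $11c+20$.
- The ring $R$ is the boundary of $[0,c]\times[0,20]$ without the cell $(0,1)$. Its ends are $(0,0)$ and $(0,2)$, and its length is $2c+38$.

The link proceeds as follows.

1. Descend from $(0,0,0)$ to $(0,0,-2)$, and follow $S$ in layer $-2$.
2. Continue $(c,20,-2)\to(c,21+p,-2)\to(c,21+p,20)\to(c,20,20)$.
3. Follow $S$ backwards in layer $20$, to $(0,0,20)$.
4. For $Z=18,16,\dots,2$ in turn, descend two steps to layer $Z$ and follow $R$ to its other end. There are nine rings, so this ends at $(0,2,2)$.
5. Descend to $(0,2,0)$.

Its length is $40c+2p+428$.

**The hook** lies in layer $0$ and has length $c+40$:
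$$(0,2)\to(0,20)\to(c,20)\to(c,4)\to(c-2,4)\to(c-2,6)\to(c-4,6).$$

**The run** consists of $i$ further steps to the *tip* $(c-4-i,6)$, where $0\le i\le m$.

Let $P_i(x,p)$ be the concatenation of the stem, the link, the hook and the run. The figure shows the columns $c-6,\dots,c+3$ of layer $0$ for $i=2$. The tip is `T`, and `o` marks the escape route of Lemma 7(b).

```
           x_j = 1                   x_j = 0
Y=7   . . . . . . # . . .       . . . . . . # . o .
Y=6   T # # # # . # . . .       T # # # # . # . o .
Y=5   . . . . # . # . . .       o . . . # . # . o .
Y=4   . . . . # # # . . .       o o o . # # # . o .
Y=3   . . . . . . . . . .       . . o . . . . . o .
Y=2   . . . . . . . . . .       . . o o o o o o o .
Y=1   . . . . . # # # . .       . . . . . . . . . .
Y=0   # # # # # # . # # #       # # # # # # # # # #
                  c                         c
```

Let $B=[0,c]\times[0,20]$ for $k=2$, and $B=[0,c]\times[0,20]\times[-2,20]$ for $k=3$. Let $B^\circ$ be the set of interior cells of $B$. Then
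$$|B^\circ|\le19\cdot21\cdot c\le\beta m,\qquad\text{where }\beta=6400.$$

**Lemma 7.**

(a) *$P_i(x,p)$ is a path.*

(b) *If $x_j=0$, then $P_i(x,p)$ has arbitrarily long extensions.*

(c) *If $x_j=1$, then all cells added in any extension of $P_0(x,p)$ lie in $B^\circ$.*

(d) *$P_i(x,p)$ can be extended by at least $|P_i(x,1)|$ cells.*

*Proof.* (a) The stem lies in $Y\le1$, and its cells with $Y=1$ have $X\ge8m+7$. The hook and the run together form a path, whose only cells with $Y\le3$ are $(0,2)$ and $(0,3)$. So they do not touch the stem. For $k=2$, the inner cells of the link have $X<0$ and are adjacent to the other pieces only at the two junctions.

Let $k=3$. Each odd layer from $-1$ to $19$ contains exactly two cells: $(c,21+p)$ and one of $(0,0)$, $(0,2)$. These two cells are not adjacent. For each of them, the cells directly above and below are its neighbours in the sequence. So it remains to check each even layer by itself.

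The layers $-2$ and $20$ contain $S$ with its last column prolonged. The layers $2,\dots,18$ contain $R$ and the cell $(c,21+p)$. Layer $0$ contains the stem, the hook, the run and the cell $(c,21+p)$. In the layers $0,\dots,18$ this last cell has no neighbour, because $p\ge1$. Hence there are no unwanted adjacencies.

(b) Continue in layer $0$ along
$$(c-4-i,6)\to(c-4-i,4)\to(c-4,4)\to(c-4,2)\to(c+2,2)\to(c+2,Y),$$
with $Y$ arbitrarily large. Since $x_j=0$, no bump meets the columns $c-6,\dots,c+6$, so this route does not touch the stem. The new cells are at distance at least $2$ from the hook and the run, except that the first is adjacent to the tip. For $k=3$, the route avoids the columns over $(0,0)$, $(0,2)$ and $(c,21+p)$, and their neighbours. So it does not touch the link.

(c) Call a cell *blocked* if it equals or is adjacent to a cell of $P_0(x,p)$ other than the tip. No added cell is blocked. The tip lies in $B^\circ$, so it suffices to show that every boundary cell of $B$ is blocked.

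In layer $0$, the boundary cells that are not on the path are the following.

- The cell $(0,1)$ is adjacent to $(0,0)$.
- A cell $(c_r,0)$ with $x_r=1$ is adjacent to $(c_r,1)$.
- The cell $(c,3)$ is adjacent to $(c,4)$.
- The cell $(c,2)$ is adjacent to $(c,1)$, which is on the path because $x_j=1$.

This settles $k=2$. For $k=3$ we check the remaining layers.

- In the layers $-2$ and $20$, every cell of $B$ lies on or next to a column of $S$.
- In the layers $2,4,\dots,18$, every boundary cell lies on $R$, except $(0,1)$, which is adjacent to $R$.
- Each of the layers $1,3,\dots,19$ is adjacent to a layer containing $R$. This blocks all its boundary cells except $(0,1)$. That cell is adjacent to the path cell $(0,0)$ or $(0,2)$ of its own layer.
- In layer $-1$, a boundary cell with $X$ even lies directly above $S$. A boundary cell with $X$ odd has $Y\in\{0,20\}$ and lies directly below the stem or the hook.

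(d) Continue from the tip to $(2,6)$ and then to $(2,8)$. Consider the *rods* $[2,c-2]\times\{Y\}\times\{Z\}$ with $Y\in\{8,10,\dots,18\}$, where $Z=0$ for $k=2$ and $Z\in\{0,2,\dots,18\}$ for $k=3$.

Traverse the rods layer by layer, starting at $(Y,Z)=(8,0)$, with $Y$ alternately increasing and decreasing. Consecutive rods are at distance $2$. Join them by the cell between them, alternately at $X=c-2$ and at $X=2$. Each joining cell touches only the two rods that it joins, and no two joining cells are adjacent.

The rods and the joining cells lie in $[2,c-2]\times[8,18]\times[0,18]$. This box is at distance at least $2$ from all earlier cells except $(2,7)$. So we obtain an extension by at least $6(c-4)$ cells for $k=2$, and by at least $60(c-4)$ cells for $k=3$.

On the other hand, $\ell_x+i\le19m+2\le3c$. Hence $|P_i(x,1)|\le4c+44$ for $k=2$, and $|P_i(x,1)|\le44c+470$ for $k=3$. Since $c\ge56$, these numbers are at most $6(c-4)$ and $60(c-4)$, respectively. ∎

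Suppose that $x_j=1$. A *filling* is a sequence $W$ of cells such that $P_0(x,p)W$ is a path.

**Lemma 8.** *Let $x_j=1$. The set of fillings does not depend on $p$. If $x'_j=0$ and $x'_r=x_r$ for all $r<j$, then $P_0(x',p)W$ is a path for every filling $W$.*

*Proof.* By Lemma 7(c), every filling lies in $B^\circ$. Changing $p$ changes only cells outside $B$, and no such cell is adjacent to $B^\circ$. This proves the first statement.

A cell of $P_0(x',p)$ that is not in $P_0(x,p)$ either is $(c,0)$ or has $X>c$. No such cell lies in or next to $B^\circ$. Together with Lemma 7(a), this proves the second statement. ∎

## 5. Proof of Theorem 1

Put
$$d=\Big\lfloor\frac m{2\log q}\Big\rfloor-1,\qquad h=\Big\lfloor\frac d{2\beta+2}\Big\rfloor .$$
Then
$$2h-1\ \ge\ \frac{m}{(2\beta+2)\log q}-4\ \ge\ \frac m{K\log q}-4.$$
So it suffices to find a path $C$ with $m\le|C|\le Km$ and $\operatorname{ft}(C,A)-\operatorname{mft}_\Gamma(C)\ge2h-1$. If $h\le0$, any path of length $m$ will do. Assume that $h\ge1$, and note that $h\le d\le m$.

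**Step 1: two stems with the same signature.** The number of signatures is at most
$$(m+1)q^{d+1}\le(m+1)2^{m/2}<2^m.$$
So there are $x\ne x'$ with $\sigma_d(x)=\sigma_d(x')$. In particular, $\ell_x=\ell_{x'}$. Let $j$ be the first position at which $x$ and $x'$ differ, and name them so that $x_j=1$ and $x'_j=0$. We use the construction of Section 4 with this $j$.

**Step 2: a part of the run that wastes little space.** For $0\le i\le m$, let $f(i)$ be the largest number of cells in a filling that begins with the first $i$ steps of the run. By Lemma 8, $f$ does not depend on $p$. It is nonincreasing, and $0\le f\le\beta m$ by Lemma 7(c).

The interval $[0,m]$ contains $\lfloor m/h\rfloor\ge m/(2h)$ consecutive intervals of length $h$. Hence there is an $i$ with $0\le i\le m-h$ and
$$f(i)-f(i+h)\le2\beta h.\tag{1}$$

**Step 3: adjusting the length.** Let $e=f(i)-i$. This is the largest number of cells that can be added to $P_i(x,p)$, for every $p$. By Lemma 7(d), $e\ge|P_i(x,1)|$. Increasing $p$ by one increases $|P_i(x,p)|$ by two. So we can choose $p\ge1$ such that
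$$a:=|P_i(x,p)|\in\{e,e+1\}.$$
Every extension of $P_i(x,p)$ then has length at most $a+e\le2a$.

**Step 4: the two paths.** Let $W$ be a filling that attains $f(i+h)$, and put
$$C=P_0(x,p)W,\qquad C'=P_0(x',p)W .$$
Both are paths, by Lemma 8. They have the forms $U_xV$ and $U_{x'}V$ with the same $V$. By (1), their common length is
$$n=a-i+f(i+h)\ \ge\ a+e-2\beta h\ \ge\ 2a-1-2\beta h.\tag{2}$$
Also $m\le n\le a+e\le2\beta m+1\le Km$.

The path $C$ extends $P_i(x,p)$. So Step 3 and Lemma 5(a) give
$$\operatorname{mft}_\Gamma(C)\le2a+1.\tag{3}$$
The path $C'$ extends $P_{i+h}(x',p)$, which has length $a+h$ and, by Lemma 7(b), arbitrarily long extensions. So (L1) gives
$$\operatorname{ft}(C',A)\ge2a+2h.\tag{4}$$

**Step 5: conclusion.** Suppose that $\operatorname{ft}(C,A)\le2a+2h-1$. By (2),
$$\operatorname{ft}(C,A)\le n+(2\beta+2)h\le n+d.$$
Lemma 6 then gives $\operatorname{ft}(C',A)\le2a+2h-1$, which contradicts (4).

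Hence $\operatorname{ft}(C,A)\ge2a+2h$. By (3), $\operatorname{ft}(C,A)-\operatorname{mft}_\Gamma(C)\ge2h-1$. ∎

## 6. Proof of Theorem 2

Let $A$ have $q$ states. Let $s$ be a large even integer, let $L=s^2$, and let $M$ be the family of all $s/2$-element subsets of $\{1,\dots,s\}$. Then $|M|\ge2^s/(s+1)$.

**The skeleton.** For $I,J\subseteq M$, define an undirected graph as follows.

- A root is adjacent to $s+2$ *hubs* $z_1,\dots,z_s,z_{\rm left},z_{\rm right}$.
- For each $S\in I$ there is a vertex $a_S$. It is adjacent to $z_{\rm left}$, to the hubs $z_r$ with $r\in S$, and to a pendant vertex $a'_S$.
- For each $S\in J$ there is a vertex $b_S$. It is adjacent to $z_{\rm right}$, to the hubs $z_r$ with $r\notin S$, and to a pendant vertex $b'_S$.

This graph is bipartite. We call the vertices $a_S$ and $b_S$ *middle* vertices. Since all sets in $M$ have the same size, $a_S$ and $b_{S'}$ have a common neighbour if and only if $S\ne S'$.

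**The network $C(I,J)$.** Replace every vertex by a tree of diameter $O(s)$, called its *cluster*. Replace every edge by a line of $L$ edges joining the two clusters. We do this with maximum degree $3$, as follows.

Pendant vertices remain single nodes. The cluster of the root or of a middle vertex is a line with one node for each incident edge. The general is a fixed node of the root cluster.

The cluster of a hub has a centre, at which the line from the root ends. The centre is adjacent to the roots of two complete binary trees of depth $s$, a left one and a right one. The leaves of each tree are indexed by the subsets of $\{1,\dots,s\}$. A line from $a_S$ ends at leaf $S$ of the left tree, and a line from $b_S$ ends at leaf $S$ of the right tree.

The *left part* of the network consists of the left trees, the clusters of all $a_S$ and $a'_S$, and the lines incident with the $a_S$. We number the ports so that the left part depends only on $I$ and the rest depends only on $J$. The two parts are joined by $s+2$ fixed edges, one in each hub.

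For DN we make one further change. Each edge becomes two opposite wires. Each node of degree $3$ becomes a directed triangle, whose three nodes take the wires of one incident edge each. Now all in-degrees and out-degrees are at most $2$, and the clusters still have diameter $O(s)$. The rest of the proof applies to both classes.

**Claim 1.** *If $I\cap J=\emptyset$, then $\operatorname{mft}(C(I,J))\le7L+O(s)$.*

Every node is within $3L+O(s)$ of the general, in both directions. Moreover, every node is within $L+O(s)$, in both directions, of the general or of a middle cluster.

Consider two nodes. If one of them is within $L+O(s)$ of the general, the route through the general has length at most $4L+O(s)$. Otherwise both are within $L+O(s)$ of middle clusters. Since $I\cap J=\emptyset$, any two middle vertices share a hub, so again there is a route of length at most $4L+O(s)$.

Thus the radius is at most $3L+O(s)$ and the diameter is at most $4L+O(s)$. Lemma 5(b) proves the claim.

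**Claim 2.** *If $I\cap J\ne\emptyset$, then $\operatorname{ft}(C(I,J),A)\ge9L$.*

Let $S\in I\cap J$. In the skeleton, $a_S$ and $b_S$ lie on the same side of the bipartition and have no common neighbour. Their distance is therefore at least $4$. In the network this gives $\operatorname{dist}(a'_S,b'_S)\ge6L$. Also $\operatorname{dist}(g,a'_S)\ge3L$. The node $a'_S$ has free ports, so (L2) proves the claim.

**Cutting and pasting.** Suppose that $A$ fires every network $C(I,M\setminus I)$ before time $9L$. For each $I$, record the states of the $2(s+2)$ ends of the joining edges at the times $0,\dots,9L-1$. There are at most $q^{18L(s+2)}$ records, and this is less than $2^{|M|}$ for large $s$. So two distinct families $I$ and $I'$ have the same record. Name them so that $I\not\subseteq I'$.

Run $A$ on $C(I,M\setminus I')$. By induction on $t<9L$, the left part is in the same states as in $C(I,M\setminus I)$, and the rest is in the same states as in $C(I',M\setminus I')$. Indeed, the equality of the records means that each part receives the same symbols over the joining edges as in its original run.

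So the general fires before time $9L$. This contradicts Claim 2, because $I\cap(M\setminus I')\ne\emptyset$.

Hence, for every large even $s$, some network $C=C(I,M\setminus I)$ has $\operatorname{ft}(C,A)\ge9s^2$. By Claim 1 it has $\operatorname{mft}(C)\le7s^2+O(s)$.

Whenever we compared the transitions of a node in two runs, here or in Lemma 4, the node had the same connected ports in both. So the proof also holds if nodes can sense their output connections. ∎

## 7. Proof of Theorem 3

Let $T\ge2$ and $n=\lceil2T\log q\rceil+2$, and write $[n]=\{1,\dots,n\}$. All trees in this section are balanced binary trees. The *core* consists of:

- $n$ directed *lanes* $v_{i,1}\to\dots\to v_{i,T}$, for $i\in[n]$;
- an out-tree rooted at $g$, with a wire to every lane node;
- an in-tree that receives a wire from every $v_{i,T}$, and whose root has a wire to $g$;
- a node $w$ with a wire to $g$.

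For nonempty $I,J\subseteq[n]$, the network $D(I,J)$ consists of the core and two further in-trees. The *left collector* receives a wire from every $v_{i,t}$ with $i\in I$ and $t$ odd. The *right collector* receives a wire from every $v_{i,t}$ with $i\in J$ and $t$ even. The root of each collector has a wire to $w$.

The port numbers in the core, and on the two wires into $w$, are fixed. The left collector depends only on $I$, and the right collector only on $J$. The network is strongly connected, has in-degrees and out-degrees at most $2$, and has $N=\Theta(nT)=\Theta(T^2\log q)$ nodes.

Suppose that $I\cup J=[n]$. Then every lane node enters an in-tree within two steps. So the diameter is $O(\log N)$, and Lemma 5(b) gives $\operatorname{mft}(D(I,J))=O(\log N)$.

Suppose instead that some $i$ lies outside $I\cup J$. Then $\operatorname{dist}(v_{i,1},g)\ge T$, and $v_{i,1}$ has a free input port and a free output port. By (L2),
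$$\operatorname{ft}(D(I,J),A)\ge T.\tag{5}$$

Assume now that $A$ fires $D(I,[n]\setminus I)$ before time $T$ for all $2^n-2$ nonempty proper subsets $I$. Record the states of the two collector roots at the times $0,\dots,T-1$. There are at most $q^{2T}<2^n-2$ records. So two distinct sets $I$ and $I'$ have the same record, and we may assume that $I'\not\subseteq I$.

Lane nodes cannot sense whether they are wired to a collector. Hence the record determines the evolution of the core, which is therefore the same in both runs at all times $t<T$.

Run $A$ on $D(I,[n]\setminus I')$. By induction on $t<T$, the core evolves as in both original runs, the left collector as in the run for $I$, and the right collector as in the run for $I'$. So the general fires before time $T$. But any $i\in I'\setminus I$ lies outside $I\cup([n]\setminus I')$, which contradicts (5).

Thus some network $D(I,[n]\setminus I)$ has firing time at least $T=\Omega(\sqrt{N/\log q})$, while its minimum firing time is $O(\log N)$. ∎

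## 8. Remaining questions

The existence question is now settled for all eight classes. Three quantitative questions remain.

1. Can the constant in the linear delay of Theorem 1 be made independent of the number of states?
2. What is the best constant in Theorem 2 for undirected networks? It is finite by [14].
3. Is the ratio unbounded for directed networks whose nodes can sense their output connections?

## References

[1] A. Abboud, K. Censor-Hillel, S. Khoury. Near-linear lower bounds for distributed distance computations, even in sparse networks. DISC 2016.

[2] S. N. Cole. Real-time computation by $n$-dimensional iterative arrays of finite-state machines. *IEEE Trans. Comput.* C-18 (1969).

[3] S. Frischknecht, S. Holzer, R. Wattenhofer. Networks cannot compute their diameter in sublinear time. SODA 2012.

[4] K. K. Giam. Two barriers for minimal-time firing squads, with applications to four and five states. arXiv:2611.11080 (2026).

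[5] D. Goldstein, K. Kobayashi. On the complexity of network synchronization. *SIAM J. Comput.* 35 (2005).

[6] D. Goldstein, K. Kobayashi. On minimal-time solutions of firing squad synchronization problems for networks. *SIAM J. Comput.* 41 (2012).

[7] F. C. Hennie. One-tape, off-line Turing machine computations. *Inform. and Control* 8 (1965).

[8] K. Kobayashi. On the minimal firing time of the firing squad synchronization problem for polyautomata networks. *Theoret. Comput. Sci.* 7 (1978).

[9] K. Kobayashi. The firing squad synchronization problem for a class of polyautomata networks. *J. Comput. System Sci.* 17 (1978).

[10] K. Kobayashi. On time optimal solutions of the firing squad synchronization problem for two-dimensional paths. *Theoret. Comput. Sci.* 259 (2001), 129–143.

[11] K. Kobayashi. Minimum firing times of firing squad synchronization problems for paths in grid spaces. arXiv:1909.05406 (2019).

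[12] K. Kobayashi. Nonexistence of minimal-time solutions for some variations of the firing squad synchronization problem having simple geometric configurations. *J. Cell. Autom.* 14 (2019), 351–396; arXiv:1909.10125.

[13] F. Kuhn, R. Oshman. The complexity of data aggregation in directed networks. DISC 2011.

[14] Y. Nishitani, N. Honda. The firing squad synchronization problem for graphs. *Theoret. Comput. Sci.* 14 (1981), 39–61.

[15] K. Yamashita, Y. Nishitani, S. Hirose, S. Okawa, N. Osato. The firing squad synchronization problem with sub-generals. *Inform. Process. Lett.* 114 (2014), 60–65.
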